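\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\RRR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short solution of Newton's problem\\ under the single-impact assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A body of height at most $M$ over a convex base $\Om$ is placed in a vertical
flow of point particles, each of which bounces off it elastically and at most
once. Buttazzo, Ferone and Kawohl gave a lower bound for the resistance of such
a body, and Plakhov proved that the bound is sharp, using a two-level hierarchy
of Besicovitch-type sets. We give a short self-contained proof of Plakhov's
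theorem. It rests on the fact that a fixed triangular mirror can be connected
with the exterior of $\Om$ by valleys of arbitrarily small area. The mirrors can
therefore be chosen first, by compactness, and no hierarchy is needed.
\end{abstract}

\begin{quote}
{\small {\bf Mathematics subject classifications:} 49Q10, 49K30}
\end{quote}

\begin{quote}
{\small {\bf Key words and phrases:} minimal resistance, single impact
condition, parabolic mirror, Perron tree, Nikodym set.}
\end{quote}

\section{Introduction}

{\bf 1.1.} Let a homogeneous stream of non-interacting particles fall
vertically on a fixed body and bounce off its surface by the billiard law. The
vertical force exerted on the body is its {\it resistance}. Newton \cite{N}
asked which convex body of revolution with given base and height has the least
resistance. Since the 1990s the question has also been studied without these
restrictions on the shape; see the survey \cite{But}.

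In the derivation of Newton's formula for the resistance, convexity serves only
to exclude repeated collisions. Buttazzo, Ferone and Kawohl \cite{BFK} proposed
to take the absence of such collisions as the hypothesis, and obtained a lower
bound for the resistance. Comte and Lachand-Robert studied the radial case
\cite{CL1} and a related problem for hollows \cite{CL2}. Plakhov solved the
problem for hollows in \cite{P1}, and then showed in \cite{P2} that the bound of
\cite{BFK} is the exact infimum; see also \cite{P3}. Our purpose is to give a
simpler proof of this last result.
\vspace{2mm}

{\bf 1.2.} Fix a bounded open convex set $\Om \subset \RRR^2$ and a number
$M > 0$. The upper surface of the body is the graph of a piecewise smooth
function $u : \bar\Om \to \RRR$. As in \cite{P2}, the function may have jumps,
which represent vertical walls. The points near which $u$ is smooth are called
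{\it regular}; they form a set of full measure. The area of a plane set $E$ is
written $|E|$.

\begin{definition}
The function $u$ obeys the {\it single impact condition} (SIC) if
\begin{equation}\label{sic}
\frac{u(x - t\nabla u(x)) - u(x)}{t} \le \frac{1 - |\nabla u(x)|^2}{2}
\end{equation}
whenever $x \in \Om$ is regular, $t > 0$, and $x - t\nabla u(x) \in \bar\Om$.
\end{definition}

In words, a reflected ray never passes below the graph.

\begin{definition}
The class $S_{\Om,M}$ consists of the piecewise smooth functions
$u : \bar\Om \to [0,M]$ that obey SIC. The {\it resistance} of such a function
is
$$
F(u) = \int_\Om \frac{dx}{1 + |\nabla u(x)|^2}.
$$
\end{definition}

For $x \in \Om$ let $d(x) = \operatorname{dist}(x,\pl\Om)$, and put
$$
\psi(x) = \frac12 \bigg( 1 - \frac{M}{\sqrt{M^2 + d^2(x)}} \bigg),
\qquad \phi(\Om,M) = \int_\Om \psi(x)\, dx.
$$
Let $s = s(x) = (M + \sqrt{M^2 + d^2})/d$, where $d = d(x)$. This is the only
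positive root of the first equation below, and substitution gives the second:
\begin{equation}\label{slope}
d\,(s^2 - 1) = 2Ms, \qquad \frac{1}{1 + s^2} = \psi.
\end{equation}

The lower bound of \cite{BFK} is obtained as follows. Let $u \in S_{\Om,M}$, and
let $x$ be a regular point with $q = |\nabla u(x)| > 0$. We may take $t = d/q$
in \eqref{sic}, and the left hand side is then at least $-Mq/d$. Hence
$d\,(q^2 - 1) \le 2Mq$, that is, $q \le s$. Thus $|\nabla u| \le s$ at all
regular points, and by \eqref{slope}
\begin{equation}\label{lower}
F(u) \ge \phi(\Om,M) \quad \text{for all } u \in S_{\Om,M}.
\end{equation}

The main theorem of \cite{P2} says that this cannot be improved.

\begin{theorem}[Plakhov]\label{t1}
For every bounded open convex set $\Om \subset \RRR^2$ and every $M > 0$,
$$
\inf_{u \in S_{\Om,M}} F(u) = \phi(\Om,M).
$$
\end{theorem}

{\bf 1.3.} Let us compare the two proofs. The general design is Plakhov's:
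pieces of paraboloids ({\it mirrors}) send the particles to foci just outside
$\Om$ along flat {\it valleys}, and overlapping pieces are combined by taking
the minimum. Our Lemma \ref{l_sic} is a version of Lemmas 2 and 3 of \cite{P2}.
The operation of doubling a triangle is also taken from \cite{P1,P2}.

The difference is in the choice of the mirror. In \cite{P2} it consists of
trapezoids attached to the base of the triangle being doubled. Each doubling
opens new gaps between the trapezoids, and the valleys are small only in
proportion to a mirror that becomes more and more fragmented (see Remark 8
there). The gaps have to be filled by a second iterative construction, whose
result is then rescaled and distributed over $\Om$ by means of two lattices.

We take as the mirror {\it the initial triangle itself}. Doubling never
uncovers any part of it. Moreover, if the apex is moved over a fixed distance in
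$n$ equal steps, each step adds area $O(n^{-2})$. So the area of the valleys
tends to zero while the mirror stays fixed. Consequently any finite cover by
suitable small triangles will do, however much they overlap. The second
construction, the rescaling and the lattices disappear, and the estimates for
the paraboloids are replaced by continuity.

The covering statement we use (Lemma \ref{l_main}) is a form of the Perron tree
\cite{Per,Bes}, and we claim no novelty for it. Growing triangles at a small
cost in area is familiar from Cunningham's work on the Kakeya problem
\cite{Cun}, and from the constructions of Nikodym sets and of Davies' efficient
coverings by lines; see \cite{Dav}, \cite[Ch.~8]{Guz} and \cite[Ch.~7]{Fal}. The
point of this note is that, in this form, it yields Theorem \ref{t1} almost at
once. The lemma is proved in full, and no result from the literature is used.

In Section 2.1 we derive Theorem \ref{t1} from Lemma \ref{l_main}, and in
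Section 2.2 we prove that lemma.

\section{Proof of Theorem \ref{t1}}

\subsection{Mirrors and valleys}

For $O \in \RRR^2$ and $p > 0$ put
$$
P_{O,p}(x) = \frac{|x - O|^2 - p^2}{2p}.
$$
The graph of $P = P_{O,p}$ is a paraboloid with focus $(O,0)$, and
\begin{equation}\label{parab}
\nabla P(x) = \frac{x - O}{p}, \qquad
P(x) = \frac p2\, \big( |\nabla P(x)|^2 - 1 \big).
\end{equation}

\begin{lemma}\label{l_sic}
Let $\Delta_1, \dots, \Delta_m$ be open triangles, let $O_i \notin \bar\Om$ be a
vertex of $\Delta_i$, and let $P_i = P_{O_i,p_i}$ with $p_i > 0$. Suppose that a
piecewise smooth function $u : \bar\Om \to [0,\infty)$ has the following
properties:

{\rm (a)} $u \le \max\{P_i, 0\}$ on $\Delta_i \cap \bar\Om$, for every $i$;

{\rm (b)} if $u(x) > 0$, then there is an $i$ with $x \in \Delta_i$ and
$u(x) = P_i(x)$.

\noindent Then $u$ obeys SIC. If the point $x$ in {\rm (b)} is regular, then
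$\nabla u(x) = \nabla P_i(x)$.
\end{lemma}

\begin{proof}
Let $x \in \Om$ be regular. If $u(x) = 0$, then $x$ is a minimum point, so
$\nabla u(x) = 0$ and \eqref{sic} reads $0 \le 1/2$.

If $u(x) > 0$, take $i$ as in (b). By (a), the difference $P_i - u$ is
nonnegative near $x$. It vanishes at $x$, so $\nabla u(x) = \nabla P_i(x)$. Thus
$$
y := x - t\nabla u(x) = (1 - \tau)x + \tau O_i, \qquad \tau = t/p_i > 0.
$$
Suppose that $y \in \bar\Om$. Since $\bar\Om$ is convex and does not contain
$O_i$, we have $\tau < 1$, and hence $y \in \Delta_i$. The function
$\max\{P_i,0\}$ is convex, equals $u(x)$ at $x$, and vanishes at $O_i$.
Therefore (a) gives $u(y) \le (1 - \tau)u(x)$, and by \eqref{parab}
$$
\frac{u(y) - u(x)}{t} \le -\frac{P_i(x)}{p_i} = \frac{1 - |\nabla u(x)|^2}{2}.
$$
Lemma \ref{l_sic} is proved.
\end{proof}

\begin{definition}
Let $T = ABC$ be a closed nondegenerate triangle. A {\it focal segment} of $T$
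is the image $B'C'$ of the side $BC$ under a homothety with center $A$ and
negative ratio (Fig.~\ref{fig}\,(a)).
\end{definition}

\begin{lemma}\label{l_local}
Let $\ve > 0$ and $a \in \Om$. There are a triangle $T \subset \Om$ with $a$ in
its interior, a focal segment $I$ of $T$ disjoint from $\bar\Om$, and a number
$p > 0$ such that for all $x \in T$ and $O \in I$
\begin{equation}\label{good}
0 < P_{O,p}(x) < M, \qquad
\frac{1}{1 + |\nabla P_{O,p}(x)|^2} < \psi(x) + \ve.
\end{equation}
\end{lemma}

\begin{proof}
Let $b$ be a point of $\pl\Om$ nearest to $a$, and let $p_0 = d(a)/s(a)$. By
\eqref{parab} and \eqref{slope},
$$
|\nabla P_{b,p_0}(a)| = s(a), \qquad P_{b,p_0}(a) = M.
$$
The value $P_{b,p}(a)$ is strictly decreasing in $p$. So we can fix $p$ slightly
greater than $p_0$ such that \eqref{good} holds for $x = a$, $O = b$. By
continuity it holds for all $x$ in an open disc $U \subset \Om$ centered at $a$
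and all $O$ in an open disc $W$ centered at $b$.

As $\Om$ is convex, there is a point $w \in W \setminus \bar\Om$. On the line
$aw$ choose $D, A \in U$ so that $D, a, A, w$ are distinct and follow in this
order. Let $BC$ be a segment perpendicular to this line with midpoint $D$. Then
$a$ is interior to $T = ABC$, and the homothety with center $A$ taking $D$ to
$w$ takes $BC$ to a focal segment $I$ with midpoint $w$. If $BC$ is short
enough, then $T \subset U$ and $I \subset W \setminus \bar\Om$. Lemma
\ref{l_local} is proved.
\end{proof}

The valleys are supplied by the next lemma, whose proof is postponed to Section
2.2.

\begin{lemma}\label{l_main}
Let $I$ be a focal segment of a triangle $T$, and let $\eta > 0$. There are
finitely many closed triangles, each with a vertex on $I$, whose union contains
$T$ and has area less than $|T| + \eta$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
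Fix $\ve > 0$ and a compact set $K \subset \Om$ with $|\Om \setminus K| < \ve$.
By compactness, $K$ is covered by finitely many triangles $T_1, \dots, T_N$
given by Lemma \ref{l_local}; let $I_k$ and $p_k$ be the segment and the number
that come with $T_k$. Apply Lemma \ref{l_main} to each pair $T_k$, $I_k$ with
$\eta = \ve/N$, and let $\Delta_1, \dots, \Delta_m$ be the interiors of all the
resulting triangles. If $\Delta_i$ comes from $T_k$, write $k(i) = k$, let $O_i$
be its vertex on $I_k$, and put $P_i = P_{O_i,p_k}$.

Define the {\it valley} $V$ and the {\it mirror} $G$ by
$$
V = \bigcup_i \big( \Delta_i \setminus T_{k(i)} \big), \qquad
G = \Big( \bigcup_i \Delta_i \Big) \setminus V.
$$
By Lemma \ref{l_main}, $|V| < N\eta = \ve$, and the $\Delta_i$ cover $K$ up to
finitely many segments. Hence $|\Om \setminus G| < 2\ve$. Also,
$G \cap \Delta_i \subset T_{k(i)} \subset \Om$, so $P_i$ satisfies \eqref{good}
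on $G \cap \Delta_i$. Now set
$$
u(x) =
\begin{cases}
\min \{ P_i(x) : \ x \in \Delta_i \}, & x \in G,\\
0, & x \in \bar\Om \setminus G.
\end{cases}
$$

This function vanishes near $\pl\Om$ and is piecewise smooth. Indeed, draw the
lines containing the sides of all the $\Delta_i$ and $T_k$, and the sets
$\{P_i = P_j\}$ for $P_i \not\equiv P_j$, each of which is a circle, a line, a
point or empty. They divide the plane into finitely many regions, and in each
region $u$ coincides with $0$ or with a single $P_i$.

By \eqref{good} we have $0 \le u \le M$, and conditions (a) and (b) of Lemma
\ref{l_sic} hold by the definition of $u$. So $u \in S_{\Om,M}$. By the last
assertion of Lemma \ref{l_sic} and by \eqref{good}, we have
$1/(1 + |\nabla u|^2) < \psi + \ve$ at the regular points of $G$. Therefore
$$
F(u) \le \int_G (\psi + \ve)\, dx + |\Om \setminus G|
\le \phi(\Om,M) + \ve\,(|\Om| + 2).
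$$
Since $\ve$ is arbitrary, this and \eqref{lower} prove the theorem.
\end{proof}

\begin{remark}
Take the discs $W$ in Lemma \ref{l_local} of radius less than $\ve$. Then,
outside a set of area less than $2\ve$ where the reflection is vertical, almost
every particle is sent to one of finitely many foci $(O_i,0)$, with $O_i$
outside $\Om$ and within $\ve$ of it. This property and Theorem \ref{t1} are all
that \cite[Section 3]{P2} needs from the construction in order to deduce its
further results on multiple reflections. We do not repeat those deductions.
\end{remark}

\subsection{Proof of Lemma \ref{l_main}}

Let $T = ABC$, and let $I = B'C'$ be the image of $BC$ under the homothety with
center $A$ and ratio $-\lambda < 0$. We measure heights from the line $BC$. An
affine map multiplies all areas by the same factor, so we may assume that
$|BC| = 1$ and that $A$ has height $1$. Let
$$
\Gamma = \{ A + \alpha(A - B) + \beta(A - C) : \ \alpha, \beta \ge 0 \}
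$$
be the angle vertical to $BAC$. Its section at height $1 + \lambda$ is $I$. Take
an integer $n \ge \lambda$ and put $h = \lambda/n \le 1$.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\filldraw[fill=gray!30] (-0.4,0) -- (0.4,0) -- (0,1) -- cycle;
\draw[dashed] (-1.16,3.9) -- (0,1) -- (1.16,3.9);
\draw[very thick] (-1.16,3.9) -- (1.16,3.9);
\draw (-1.9,3.1) .. controls (-0.8,3.7) and (0.8,3.7) .. (1.9,3.1);
\fill (0,0.45) circle (1pt);
\node[below] at (0,0.45) {\scriptsize $a$};
\node[left] at (-0.4,0) {$B$};
\node[right] at (0.4,0) {$C$};
\node[right] at (0,1) {$A$};
\node[above] at (1.16,3.9) {$B'$};
\node[above] at (-1.16,3.9) {$C'$};
\node[above] at (0,3.9) {$I$};
\node at (0,2.5) {$\Gamma$};
\node[below] at (1.9,3.1) {$\pl\Om$};
\node at (0,-0.9) {(a)};
\end{scope}
\begin{scope}[xshift=4.3cm]
\fill[gray!30] (0,0) -- (3,0) -- (1.2,3) -- cycle;
\draw (0,0) -- (1.56,3.9) -- (1.5,0) -- cycle;
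\draw (3,0) -- (0.66,3.9) -- (1.5,0) -- cycle;
\draw[dotted] (0.3,2.1) -- (3.2,2.1) node[right] {$H-h$};
\draw[dotted] (1.2,3) -- (3.2,3) node[right] {$H$};
\draw[dotted] (0.66,3.9) -- (3.2,3.9) node[right] {$H+h$};
\fill (1.2,3) circle (1.2pt);
\node at (1.16,3.45) {\small $O$};
\node[below] at (0,0) {$X$};
\node[below] at (1.5,0) {$Z$};
\node[below] at (3,0) {$Y$};
\node[above] at (1.56,3.9) {$X'$};
\node[above] at (0.66,3.9) {$Y'$};
\node at (1.5,-0.9) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) A mirror $ABC$ and its focal segment. (b) One doubling. Below
height $H-h$ the new triangles stay inside the old one.}
\label{fig}
\end{figure}

Consider a triangle $XOY$ with base $XY \subset BC$ of length $\ell$ and with
apex $O \in \Gamma$ at height $H \ge 1$. Let $Z$ be the midpoint of $XY$.
Prolong $XO$ and $YO$ beyond $O$ to points $X'$ and $Y'$ at height $H + h$. To
{\it double} $XOY$ is to replace it by the triangles $XX'Z$ and $YY'Z$
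(Fig.~\ref{fig}\,(b)). This operation has three properties.
\vspace{1mm}

(i) {\it The new triangles cover the old one.} Indeed, they contain $XOZ$ and
$YOZ$, respectively.
\vspace{1mm}

(ii) {\it The new apexes lie in $\Gamma$.} The vector $X' - O$ is a positive
multiple of $(O - A) + (A - X)$, and both summands belong to the convex cone
$\Gamma - A$. Hence $X' - A = (X' - O) + (O - A)$ belongs to this cone too. The
same applies to $Y'$.
\vspace{1mm}

(iii) {\it The added area is at most $2\ell h^2$.} At a height
$r \in [0, H - h]$, the sections of $XX'Z$ and $XOY$ start at the same point of
$XO$ and go in the same direction. Since $h \le H - r$, their lengths satisfy
$$
\frac{\ell}{2} \cdot \frac{H + h - r}{H + h} \le \ell \cdot \frac{H - r}{H}.
$$
So the part of $XX'Z$ outside $XOY$ lies in the tip of $XX'Z$ above height
$H - h$. This tip is a triangle with altitude $2h$ and base
$\ell h/(H + h) \le \ell h$, and its area is at most $\ell h^2$. The same
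applies to $YY'Z$.
\vspace{1mm}

Start with $T$ and perform $n$ rounds, doubling in each round all the triangles
present. The lengths of the bases always add up to $1$, so by (iii) each round
increases the area of the union by at most $2h^2$. We end with $2^n$ triangles.
By (i) they cover $T$. By (ii) their apexes, which have height
$1 + nh = 1 + \lambda$, lie on $I$. The area of their union is at most
$$
|T| + 2nh^2 = |T| + \frac{2\lambda^2}{n},
$$
which is less than $|T| + \eta$ for large $n$. Lemma \ref{l_main} is proved.
\qed

\end{document}
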